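# Local integrability of the three-dimensional Armbruster–Guckenheimer–Kim galactic potential and divergence of its third integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional Armbruster–Guckenheimer–Kim potential is known to be integrable in three cases. We prove that for all other real values of its parameters it has no analytic third integral in any neighbourhood of the centre, however small. In particular, its formal third integral diverges. The result follows from a planar theorem: an isotropic oscillator perturbed by a quartic form with four real invariant lines has a second integral meromorphic near its equilibrium only if it is separable. The proof continues resonant tori from the centre to a double-well potential, where they cannot exist.

## 1. Introduction

A star in an axisymmetric galaxy conserves its energy and one component of its angular momentum. A third integral in involution with these two makes the motion integrable in the sense of Liouville. Near the centre of the galaxy such an integral is usually built as a formal power series, following Contopoulos [1] and Gustavson [2].

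The usual tests do not decide whether this series converges. Painlevé analysis only selects candidates for integrability. The Ziglin and Morales–Ramis theories exclude integrals that are meromorphic along a whole complex solution, and such a solution leaves every small neighbourhood of the centre. Divergence is known to be generic (Siegel [3], Krikorian [4]), and Fayad [5] constructed explicit entire examples. These results do not settle the question for a given polynomial potential.

We settle it for the three-dimensional Armbruster–Guckenheimer–Kim Hamiltonian (3D-AGK),

$$
H=\tfrac12(p_x^2+p_y^2+p_z^2)-\tfrac{\mu}{2}r^2-\tfrac{\alpha}{4}r^4-\tfrac{\beta}{2}z^2(x^2+y^2),\qquad r^2=x^2+y^2+z^2. \tag{1.1}
$$

It conserves $L=xp_y-yp_x$. On the meridian plane $y=p_y=0$ it reduces to the planar Hamiltonian $H_{2D}$ of Armbruster, Guckenheimer and Kim [6].

Chatar et al. [7] found by Painlevé analysis that (1.1) is integrable for $\beta=0$, $\beta=-\alpha$ and $\beta=2\alpha$. They left open whether other cases exist. The planar cases go back to [6] and Elmandouh [8].

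The closest result on necessity is due to Acosta-Humánez, Alvarez-Ramírez and Stuchi [9]. They proved that $H_{2D}$ has a second *rational* integral only in these three cases, and they also obtained Morales–Ramis obstructions to meromorphic integrability. Llibre and Roberto [10] excluded integrals that are independent of the energy along certain periodic orbits. Szumiński and Maciejewski [11] treated rotating versions of the model by differential Galois theory. For $\mu\neq0$, these results leave room for an integral defined only near the centre.

We call a first integral *local* if it is a germ at the origin. It is *analytic* if it is a convergent power series, and *meromorphic* if it is a quotient of two such series.

**Theorem 1.** *Let $\mu,\alpha,\beta$ be real, with $\beta(\beta+\alpha)(\beta-2\alpha)\ne0$.*

*(a) Every analytic local integral of (1.1) is functionally dependent on $H$ and $L$.*

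*(b) The same holds for every meromorphic local integral that commutes with $L$.*

*Hence (1.1) is analytically Liouville integrable near the origin if and only if $\beta\in\{0,-\alpha,2\alpha\}$.*

The main step does not need the square symmetry of the model. For a real quartic form $W$ in $q=(x,y)$, put

$$
K_\mu=\tfrac12|p|^2-\tfrac\mu2|q|^2+W(q).
$$

We impose the following open condition on $W$.

**(R)** $\;yW_x-xW_y=\ell_1\ell_2\ell_3\ell_4$, with pairwise non-proportional real linear forms $\ell_i$.

**Theorem 2.** *Let $\mu\neq0$ be real and let $W$ satisfy (R). Then $K_\mu$ has a meromorphic local integral independent of $K_\mu$ if and only if $W$ is separable, that is, $W=ax^4+cy^4$ in some orthonormal coordinates.*

The proof uses several earlier ideas. That an integral forces resonant tori goes back to Poincaré. Analytic continuation of such tori in a parameter was studied for twist maps by Arnaud, Massetti and Sorrentino [12] and by Fierobe and Sorrentino [13]. We have no twist condition, and use instead a parity argument, with zero counts as in Rabinowitz's global bifurcation theory [14]. The analysis near a Hamiltonian saddle follows the approach of Turaev and Shilnikov [15].

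Section 2 proves Theorem 2. Section 3 gives the integrals of the three cases and proves Theorem 1. Section 4 deduces the divergence of the formal third integral.

## 2. Resonance analysis of the planar problem

A separable $W$ is obviously integrable. Assume therefore that $W$ is not separable and that an independent local integral exists. We reach a contradiction in six steps.

### 2.1. Invariant lines

Let $A^2$ and $B^2$ be real and nonzero. The possibly complex substitution $q\to Aq$, $t\to t/B$ replaces $(\mu,W)$ by $(\mu/B^2,A^2W/B^2)$ and preserves local integrability. So we may multiply $W$ by any nonzero real number, and we may assume that $K_{-1}$ has the integral.

From now on $\mu$ is a variable. A real scaling identifies the flows on

$$
\{K_\mu=1\}\quad\text{and}\quad\{K_{\operatorname{sgn}\mu}=h\},\qquad h=\mu^{-2}, \tag{2.1}
$$

positions on the first level being $|\mu|^{1/2}$ times those on the second.

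Let $e_i$ be a unit vector on the line $\Lambda_i=\ker\ell_i$. Put $c_i=4W(e_i)$, and let $b_i$ be the second derivative of $W$ at $e_i$ perpendicular to $\Lambda_i$. Since $\nabla W(e_i)=c_ie_i$, the cubic form $\ell_i(\nabla W)$ is divisible by $\ell_i$. Along every solution, therefore,

$$
\ddot\ell_i=(\mu-Q_i(q))\,\ell_i,\qquad Q_i(se_i)=b_is^2, \tag{2.2}
$$

where $Q_i$ is a quadratic form. Thus $\ell_i$ either vanishes identically or has simple zeros. The motion $q=se_i$ obeys $\ddot s=\mu s-c_is^3$. The angular momentum $M=xp_y-yp_x$ satisfies

$$
\dot M=\ell_1\ell_2\ell_3\ell_4. \tag{2.3}
$$

On the unit circle, the second derivative of $W$ at $e_i$ is $b_i-c_i$. It is nonzero by (R). So the four lines are alternately directions of maximum and of minimum, and each maximum exceeds each minimum. Either both maxima are positive or both minima are negative. Changing the sign of $W$ if necessary, we label the lines so that

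$$
c_i>\max(b_i,0)\quad(i=1,2),\qquad b_i>c_i\quad(i=3,4). \tag{2.4}
$$

Write $e(\theta)=(\cos\theta,\sin\theta)$. We normalize $c_1=1$ and $e_i=e(\theta_i)$, with $\theta_1=0<\theta_2\le\pi/2$. Then $\ell_1$ is a multiple of $y$, and $\lambda:=b_1<1$.

For $\mu=1$ and $i=1,2$, let $E_i$ be the figure eight in phase space formed by the origin and the homoclinic orbits $\pm\sqrt{2/c_i}\,\operatorname{sech}t\;e_i$.

**Lemma 1.** *There is a neighbourhood $N_i$ of $E_i$ with the following property. Along any orbit segment in $N_i$, a nonzero solution of $\ddot w=(1-Q_i(q))w$ has at most one zero. Along the homoclinic orbits, no nonzero solution tends to zero at both ends.*

*Proof.* Take $i=1$; the other case is the same after scaling. Put $\chi^2=x^2+(1-\lambda)^3$ and $g=x^2/\chi^2\in[0,1)$. On $E_1$ we have $\dot x^2=x^2-x^4/2$ and $\ddot x=x-x^3$, so

$$
\frac{\ddot\chi}{\chi}=g(1-x^2)+g(1-g)\Big(1-\frac{x^2}2\Big)\le1-(1-g)^2-gx^2<1-\lambda x^2 .
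$$

The last inequality is clear if $g\ge\lambda$. If $g<\lambda$, it follows from $x^2=(1-\lambda)^3g/(1-g)<(1-g)^2$.

By compactness, $\ddot\chi/\chi<1-Q_1$ on a neighbourhood of $E_1$. There $w/\chi$ has no positive local maximum and no negative local minimum. This gives both claims. ∎

### 2.2. The rotation number

The level $K_\mu=1$ contains one orbit $\gamma_\mu$ on the $x$-axis. It is periodic. Write it as $X(t)$, with period $T$, $X(0)=0$ and $\dot X(0)>0$. Its normal variational equation is

$$
\ddot w=(\mu-\lambda X^2)w. \tag{2.5}
$$

Let $\omega(\mu)$ be the mean number of zeros of a nonzero solution $w$ per zero of $X$. Let $\Delta(\mu)$ be the trace of the monodromy of (2.5) over the time $T/2$. By Floquet theory, $\omega$ is continuous, $\Delta=2\cos\pi\omega$ when $\omega\notin\mathbb Z$, and $\Delta\le-2$ when $\omega=1$.

**Lemma 2.** *We have $\omega<1$ everywhere, and $\omega=0$ for large $\mu$. Near $\mu=-\infty$, the function $\omega$ is analytic, satisfies $\omega'<0$, and tends to $1$. In particular, every value close to $1$ from below is taken exactly once.*

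*Proof.* The functions $X$ and $\dot X$ solve (2.5) with $\lambda$ replaced by $1$ and $3$ respectively. Sturm comparison with $X$ gives $\omega\le1$.

Let $w_1,w_2$ have initial data $(1,0)$ and $(0,1)$ at $t=0$. Then

$$
(\dot w_1\dot X-w_1\ddot X)^{\displaystyle\cdot}=(3-\lambda)X^2w_1\dot X,\qquad(\dot w_2X-w_2\dot X)^{\displaystyle\cdot}=(1-\lambda)X^3w_2 .
$$

Both brackets vanish at $t=0$. Hence $w_1/\dot X$ and $w_2/X$ are positive and increasing on $(0,T/4)$. Evaluating the brackets at $T/4$ gives $w_1(T/4)>0$ and $\dot w_2(T/4)>0$.

Since $X^2$ is even about both $0$ and $T/4$,

$$
\Delta=4w_1(T/4)\,\dot w_2(T/4)-2>-2 .
$$

Thus $\omega<1$. For large $\mu$, (2.1) and Lemma 1 give $\omega=0$.

For $\mu<0$, apply (2.1) and scale the amplitude by $\sqrt h$. The equations become $\ddot X=-X-hX^3$ and $\ddot w=-(1+\lambda hX^2)w$. So $\omega\to1$ as $h\to0$, and $\Delta$ is analytic at $h=0$ with value $-2$. As $\Delta>-2$ for $h>0$, we have $d\Delta/dh>0$ for small $h>0$. ∎

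### 2.3. Periodic orbits of fixed type

Let $0<m<n$ be integers. A periodic orbit has *type $(n,m)$* if, during some period, $\ell_1$ has exactly $2m$ zeros and each of $\ell_2,\ell_3,\ell_4$ has exactly $2n$ zeros. This period need not be minimal.

**Lemma 3.** *For $\mu$ in a bounded interval, the orbits of type $(n,m)$ on $K_\mu=1$ have bounded size and bounded period. Any limit of such orbits either has type $(n,m)$, or is $\gamma_\mu$ with $\omega(\mu)=m/n$.*

*Proof.* We use one observation twice. An orbit of type $(n,m)$ cannot stay arbitrarily long near a nonzero point of $\Lambda_3$ or $\Lambda_4$ at which the corresponding coefficient in (2.2) is negative. Indeed, $\ell_1\neq0$ there, so the stay is shorter than a period. But by Sturm's theorem, $\ell_3$ or $\ell_4$ would have more than $2n$ zeros during the stay.

*Size.* Suppose that $R_j=\max|q_j|=|q_j(0)|\to\infty$. A subsequence of $q_j(t/R_j)/R_j$ converges to a zero-energy solution of $\ddot q=-\nabla W(q)$ with $|q|\le1=|q(0)|$.

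This solution satisfies $\frac{d^2}{dt^2}|q|^2=6|\dot q|^2$. A bounded convex function is constant, so the solution is an equilibrium $\pm e_i$ with $c_i=0$. By (2.4), $i\in\{3,4\}$ and $b_i>0$. This contradicts the observation, applied to the rescaled orbits.

*Period.* Suppose that the periods tend to infinity. Then there are arbitrarily long intervals on which no $\ell_i$ vanishes. Centring these intervals and passing to a limit gives a bounded solution of energy $1$ that stays forever in a closed sector between two adjacent lines.

By (2.3), $M$ is monotone on this solution. Hence $M$ is constant on its forward limit set. An orbit in that set has some $\ell_i\equiv0$, so it stays on a half-line, say $q=se_i$ with $s\ge0$.

On this half-line the potential $U=-\mu s^2/2+c_is^4/4$ has $U(0)=0<1$ and at most one positive critical point. The motion cannot approach $s=0$ without crossing it. Thus $s_-=\inf s$ and $s_+=\sup s$ are positive, and $U(s_\pm)=1$. If $s_-<s_+$, then $U$ has one critical point in $(s_-,s_+)$ and another in $(0,s_-]$, which is impossible.

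The orbit is therefore an equilibrium, with $\mu=c_is^2$ and $-c_is^4/4=1$. So $c_i<0$ and $i\in\{3,4\}$. The coefficient in (2.2) is $(c_i-b_i)s^2<0$, which again contradicts the observation.

*Limits.* The periods are also bounded below, by (2.2). In a limit, each $\ell_i$ that does not vanish identically keeps its number of zeros, since these zeros are simple.

If $\ell_i\equiv0$ in the limit, the other three forms are proportional along it and have equally many zeros. As $m\ne n$, this forces $i=1$, and the limit is $\gamma_\mu$ described $n$ times. After normalization, a subsequence of the $y_j$ converges to a nonzero $nT$-periodic solution of (2.5) with $2m$ zeros per period. Hence $\omega(\mu)=m/n$. ∎

Let $Z$ be the set of $(\mu,q,p)$ with $K_\mu=1$ that lie on orbits of type $(n,m)$. Near any of its points, $Z$ consists of the orbits that close up after approximately the same time. This is a fixed-point equation for an analytic return map. So $Z$ is real analytic near each of its points, and Lemma 3 describes its closure.

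### 2.4. Resonant tori

This is the only step that uses the integral. On the section $x=0$, $p_x>0$ of $K_\mu=1$, take $\zeta=(y,p_y)$ as coordinates. The return map $P$ is analytic, preserves area and fixes $\zeta=0$.

For $\mu$ near $-\infty$, a linear symplectic change, analytic in $\mu$, makes $DP(0)$ a rotation by $2\pi\omega(\mu)$. Let $(\varrho,\nu)$ be polar coordinates after this change.

**Lemma 4.** *There are integers $0<m<n$ and a number $\mu_*$ such that:*

1. *$\mu_*$ is the only solution of $\omega(\mu)=m/n$, and $\omega'(\mu_*)\ne0$;*
2. *near $(\mu,\zeta)=(\mu_*,0)$, the trace of $Z$ on the section is*
$$
\{\varrho>0,\ \Omega(\mu,u)=m/n\},
$$
*where $u(\mu,\varrho,\nu)=\varrho+O(\varrho^2)$ and $\Omega(\mu,u)$ are analytic, and $\Omega(\mu,0)=\omega(\mu)$.*

*Proof.* Taking the real or imaginary part, we may write the integral of $K_{-1}$ as $A/B$, with $A$ and $B$ coprime real convergent series. Coprimality gives $\dot A=fA$ and $\dot B=fB$ with $f$ real analytic.

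By (2.1), $A$ and $B$ become analytic functions of $(\mu,\zeta)$ for $\mu$ near $-\infty$ and $\zeta$ near $0$. They satisfy

$$
A\circ P=\kappa A,\qquad B\circ P=\kappa B,\qquad\kappa>0 .
$$

The lowest nonzero Taylor term of $A$ in $\zeta$ is multiplied by $\kappa(\mu,0)$ under the rotation $DP(0)$. Comparing maxima on a circle gives $\kappa(\mu,0)=1$. Since $\omega(\mu)$ is irrational on a dense set, this term has the form $a(\mu)\varrho^k$. Likewise $B$ begins with $b(\mu)\varrho^l$.

If $k=l$, replace $A$ by $bA-aB$. This function satisfies the same relation, has higher order, and is nonzero because the integral is independent of the energy. So we may assume $k\ne l$.

Choose an interval on which $ab\ne0$, so far to the left that the last assertion of Lemma 2 applies. On it,

$$
u=(bA/aB)^{1/(k-l)}=\varrho+O(\varrho^2)
$$

is analytic in $(\mu,\varrho,\nu)$ and invariant under $P$.

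The area form is $u\,g\,du\wedge d\nu$, with $g$ positive and analytic. Hence $P$ preserves the measure $g\,d\nu$ on each circle $u=\text{const}$. In the angle defined by this measure, $P$ is a rotation by $2\pi\Omega(\mu,u)$, with $\Omega$ analytic and $\Omega(\mu,0)=\omega(\mu)$.

Pick $\mu_*$ in the interval with $\omega(\mu_*)=m/n$ rational. Near $(\mu_*,0)$, a point $\zeta\ne0$ is fixed by $P^n$ exactly when $\Omega=m/n$. On the resulting orbits, $\ell_2,\ell_3,\ell_4$ are close to nonzero multiples of $X$, and $y/|\zeta|$ is close to a nonzero solution of (2.5). So these orbits have type $(n,m)$. Conversely, a nearby point of type $(n,m)$ is fixed by $P^n$. ∎

From now on $n$, $m$ and $\mu_*$ are fixed. We call a set *free* if it meets no orbit of type $(n,m)$.

### 2.5. Passages near the saddle

In this subsection $\mu=1$. We construct a free path between the orbits on $\Lambda_1$ and $\Lambda_2$ at small positive energy.

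Hartman's theorem [16, 17] states that a $C^2$ diffeomorphism is $C^1$ linearizable at a fixed point whose eigenvalues lie on two circles, one inside and one outside the unit circle. It applies to our time-one map at the origin.

Normalize the linearization to be tangent to the identity. Average it over a unit time interval, and then over the linear symmetries and reversing symmetries used below. This gives equivariant $C^1$ coordinates on $\mathcal U=\{|\xi|,|\eta|\le\delta\}$, with $\xi,\eta\in\mathbb R^2$, in which

$$
\dot\xi=\xi,\qquad\dot\eta=-\eta .
$$

To first order, $q=\xi+\eta$ and $p=\xi-\eta$. We fix $\delta$ small, and call an excursion outside $\mathcal U$ a *bump*.

A *passage* is a point $\xi=\sigma e(\phi)$, $\eta=-\sigma e(\psi)$ with $\sigma>0$. Here $\psi$ is the incoming direction and $\phi$ is the outgoing direction. As $\sigma\to0$,

$$
K_1=2\sigma^2\big(\cos(\phi-\psi)+o(1)\big),\qquad\partial_\sigma K_1=4\sigma\big(\cos(\phi-\psi)+o(1)\big). \tag{2.6}
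$$

Suppose that $|\phi-\psi|$ is at most a fixed number smaller than $\pi/2$. For small $h>0$, the pair $(\psi,\phi)$ then labels exactly one small passage of energy $h$. It depends continuously on the pair and has $\sigma=O(\sqrt h)$.

Let $q^\phi$ be the zero-energy orbit given by $\xi=e^te(\phi)$, $\eta=0$ in $\mathcal U$. The orbit of the passage $(\psi,\phi)$ leaves $\mathcal U$ at $\xi=\delta e(\phi)$, $\eta=O(h)$. After a time shift, it converges to $q^\phi$ on compact time intervals as $h\to0$, uniformly in $\psi$.

The reversing symmetry $S(q,p)=(-q,p)$ exchanges $\psi$ and $\phi$, and it preserves types. The points $z_i=(0,\sqrt{2h}\,e_i)$ are fixed by $S$. So they are passages with $\psi=\phi=\theta_i+o(1)$.

**Lemma 5.** *Let $i\in\{1,2\}$, $0<\varepsilon<\Theta$ and $\Theta+\varepsilon<\pi/2$. For small $h>0$ and either sign, there is a free arc of passages of energy $h$ that starts at $z_i$, stays in*

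$$
|\psi-\theta_i|\le\varepsilon,\qquad|\phi-\theta_i|\le\Theta,
$$

*and ends on $\phi=\theta_i\pm\Theta$.*

*Proof.* We treat $i=1$ and the plus sign; the other cases are identical.

Fix a time at which the homoclinic orbit $q^0$ has re-entered $\mathcal U$. Let $\xi(\phi)$ be the unstable coordinate of $q^\phi$ at that time. Then $\xi(0)=0$. Moreover $\xi'(0)\ne0$, since otherwise the $y$-component of $\partial_\phi q^\phi$ at $\phi=0$ would contradict Lemma 1.

So for a small $s\in(0,\varepsilon)$, the orbits $q^{\pm s}$ make a new passage $(\psi',\phi')$ with small $\sigma$. Here $\psi'$ is close to $\pi$. By (2.6), the direction $\phi'$ is almost perpendicular to $\psi'$.

Consider the window $|\psi|\le\varepsilon$, $|\phi|\le s$ at a sufficiently small energy $h>0$. No orbit of this energy lies on the stable manifold of the origin. By continuity, the following hold.

- Each orbit from the window stays in $N_1$ until its next passage $(\psi',\phi')$, which depends continuously on the starting point.
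- We have $|\psi'-\pi|<\varepsilon$.
- On the edges $|\phi|=s$ we have $|\phi'-\pi|>\Theta$.

The same holds for the opposite window, obtained by $(q,p)\to(-q,-p)$. The next passage of $\pm z_1$ is $\mp z_1$.

Start with the arc of points $(0,\sqrt{2h}\,e(\vartheta))$, $\vartheta\ge0$, cut where it first meets an edge. Its image starts at $-z_1$ and reaches an edge of the opposite window. Cut the image there and repeat. After the $(2n+2)$-th return, cut instead where $|\phi|$ first equals $\Theta$.

Apart from $z_1$, every point of the final arc lies on an orbit that started with $y=0$, $\dot y>0$ and then stayed in $N_1$. By Lemma 1, $y$ has remained positive. Meanwhile the bumps have alternated sides, so $\ell_3$ has had at least $2n+1$ zeros. For an orbit of type $(n,m)$, these zeros would span a whole period with no zero of $\ell_1$. Hence the arc is free.

Finally, the arc cannot meet $\phi=-s$. The orbit of such a point would remain in $N_1$ and follow $q^{-s}$, which starts with $y<0$. So the arc ends on $\phi=\Theta$. ∎

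When $\Lambda_1\perp\Lambda_2$ we need one more fact. In this case $W$ has no terms $x^3y$ or $xy^3$, so

$$
W=\tfrac14(x^4+2bx^2y^2+cy^4),
$$

and $b\ne0$ because $W$ is not separable.

**Lemma 6.** *If $\theta_2=\pi/2$, there is $\phi_*\in(0,\pi/2)$ such that $\ell_3$ or $\ell_4$ has more than $2n$ zeros along $q^{\phi_*}$.*

*Proof.* Take a sequence $\phi\to0^+$. The first bump of $q^\phi$ converges to a homoclinic orbit on the $x$-axis. At each return to $\mathcal U$ there are two possibilities, after passing to a subsequence.

- We have $\xi=0$, and the orbit tends to the origin.
- There is a passage with $\sigma\to0$. By (2.6) the direction turns by $\pm\pi/2+o(1)$, so the next bump converges to a homoclinic orbit on the other axis.

The product $\ell_3\ell_4$ is a multiple of $(1-b)x^2-(c-b)y^2$, so it changes sign between consecutive bumps. It therefore suffices to show that the first possibility never occurs.

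Suppose that it does, so that all the orbits are homoclinic with a fixed number of bumps. Let $d$ be the largest value, over all bumps, of $|y|+|p_y|$ on the $x$-bumps and of $|x|+|p_x|$ on the $y$-bumps. Then $d>0$ and $d\to0$. Put

$$
E_x=\tfrac12(p_x^2-x^2)+\tfrac14x^4,\qquad E_y=\tfrac12(p_y^2-y^2)+\tfrac c4y^4 .
$$

Then

$$
E_x+E_y+\tfrac b2x^2y^2=0,\qquad\frac{d}{dt}(E_x-E_y)=b\,xyM .
$$

By the first identity, $E_x$ and $E_y$ are both $O(d^2)$ on every bump. By the second, since $b\neq0$,

$$
\int_0^{\tau}xyM\,dt=O(d^2) \tag{2.7}
$$

over each stay $[0,\tau]$ in $\mathcal U$ between two bumps. Note that $\tau\to\infty$.

Consider a stay leading from the $x$-axis to the $y$-axis. The chart commutes with the reflections in the axes. Hence $(x,p_x)$ and $(\xi_1,\eta_1)$ are linear combinations of each other with continuous coefficients, and so are $(y,p_y)$ and $(\xi_2,\eta_2)$. In particular, $\xi_2,\eta_2=O(d)$ at entry and $\xi_1,\eta_1=O(d)$ at exit. The product $D=\eta_1\xi_2$ is constant and is $O(d)$, while

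$$
\eta_1\eta_2=O(d\,e^{-2t}),\qquad\xi_1\xi_2=O(d\,e^{-2(\tau-t)}),\qquad\xi_1\eta_2=O(d^2e^{-\tau}).
$$

Both $xy$ and $M$ are combinations of these four products with continuous coefficients. At the origin, the coefficient of $D$ is $1$ in $xy$ and $2$ in $M$. Since $\delta$ is small,

$$
\int_0^\tau xyM\,dt\ge D^2\tau-O(d^2).
$$

Together with (2.7), this gives $D=o(d)$. As $|\eta_1|\to\delta$ at entry and $|\xi_2|\to\delta$ at exit, we obtain $\xi_2=o(d)$ at entry and $\eta_1=o(d)$ at exit. Stays leading from the $y$-axis to the $x$-axis are treated symmetrically.

Now take a bump on which $d$ is attained, say an $x$-bump. Along a subsequence, $y/d$ converges to a nonzero solution $w$ of the normal variational equation along the homoclinic orbit. At the end of this bump $\xi_2=o(d)$, and at its start $\eta_2=o(d)$. These statements also hold for the last and first bumps, where the respective coordinates vanish.

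The limiting variation is therefore tangent to both the stable and the unstable manifold. So $w$ tends to zero at both ends, contradicting Lemma 1. ∎

**Lemma 7.** *For all small $h>0$, there is a free path from $z_1$ to $z_2$ in $\{K_1=h\}$ on which $|q|\le C\sqrt h$, with $C$ independent of $h$.*

*Proof.* There are two cases.

- **Case 1: $\theta_2<\pi/2$.** Take $\theta_2<\Theta<\pi/2$ and $\varepsilon$ small. Lemma 5 gives a free arc from $z_1$ to $\phi=\Theta$ in the strip $|\psi|\le\varepsilon$. Lemma 5 and the symmetry $S$ give a free arc from $z_2$ to $\psi=\theta_2-\Theta<-\varepsilon$ in the strip $|\phi-\theta_2|\le\varepsilon$. These arcs cross the square $|\psi|\le\varepsilon$, $|\phi-\theta_2|\le\varepsilon$ between different pairs of opposite sides. Hence they meet.

- **Case 2: $\theta_2=\pi/2$.** Take $\max(\phi_*,\pi/2-\phi_*)<\Theta<\pi/2$ and $\varepsilon$ small. Lemma 5 gives free arcs from $z_1$ and from $z_2$ to the line $\phi=\phi_*$. Join them by a segment of this line, on which $|\phi-\psi|\le\Theta+\varepsilon$.

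  This segment is free for small $h$. Otherwise, orbits of type $(n,m)$ would converge to $q^{\phi_*}$. By Lemma 6 their periods would be bounded, so $q^{\phi_*}$ would be periodic. This is impossible, since it tends to the origin as $t\to-\infty$.

In both cases the path consists of passages with $\sigma=O(\sqrt h)$. ∎

### 2.6. The parity argument

We return to the levels $K_\mu=1$ and write $V_\mu=-\frac\mu2|q|^2+W$.

For $\mu$ near $-\infty$, the component of $\{V_\mu\le1\}$ containing the origin has size $O(|\mu|^{-1/2})$. On it, all four equations (2.2) oscillate with frequency $|\mu|^{1/2}(1+o(1))$. Since $m\ne n$, we can fix $\mu_0<\mu_*$ such that this component carries no orbit of type $(n,m)$.

Choose a disc $\mathcal B$ about $q=0$ on which $V_{\mu_0}<1$. For every $\mu\ge\mu_0$, the part of $K_\mu=1$ over $\mathcal B$ is parametrized analytically by $(q,\vartheta)\in\mathcal B\times S^1$, where $\vartheta=\arg p$.

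Take $\mu_1>\mu_*$ large. By (2.1), the path of Lemma 7 becomes a free path in $K_{\mu_1}=1$ with $|q|\le C\mu_1^{-1/2}$. It thus defines a path $\Gamma:[0,1]\to\operatorname{int}\mathcal B\times S^1$ from $(0,0)$ to $(0,\theta_2)$.

By Lemmas 3 and 4, the set $Z\cup\gamma_{\mu_*}$ is closed, so a small perturbation of the path remains free. The set $\{y=p_y=0\}$ has codimension two. Keeping the endpoints, we may therefore assume that $\Gamma$ is analytic, meets this set only at its initial point, and is not tangent to it there.

Consider the rectangle $[\mu_0,\mu_1]\times[0,1]$. Let $Y$ be the compact set of $(\mu,v)$ for which the point $\Gamma(v)$ of the level $K_\mu=1$ lies in $Z\cup\gamma_{\mu_*}$. On the boundary of the rectangle:

- the sides $\mu=\mu_0$ and $\mu=\mu_1$ avoid $Y$ by construction;
- the side $v=1$ avoids $Y$, because its orbits lie on $\Lambda_2$;
- the side $v=0$ lies on the orbits $\gamma_\mu$, so it meets $Y$ only at $(\mu_*,0)$.

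Near $(\mu_*,0)$, flow $\Gamma(v)$ to the section of §2.4. This gives $\zeta=v\,\zeta_1(\mu,v)$, with $\zeta_1$ analytic and nonzero. So $u$ is analytic in $(\mu,v)$ for $v\ge0$ and vanishes at $v=0$. By Lemma 4 and the implicit function theorem, $Y$ is locally a single arc ending at $(\mu_*,0)$.

In the interior of the rectangle, $Y$ is a proper closed real-analytic subset. Such a subset of a connected planar domain is a locally finite graph with an even number of half-branches at every point [18]. This follows from Puiseux's theorem, since each real branch has two halves.

Thus $Y$ is a finite graph with exactly one vertex of odd degree. This is impossible, and Theorem 2 is proved. ∎

## 3. The integrals of motion of 3D-AGK

### 3.1. The three integrable cases

For completeness we give Cartesian third integrals for the cases of [7].

- **Case (i): $\beta=-\alpha$.** The variable $z$ separates, and $I=\frac12p_z^2-\frac\mu2z^2-\frac\alpha4z^4$.

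- **Case (ii): $\beta=2\alpha$.** Put $J=p_z(p_x,p_y)-z(\mu+\alpha r^2)(x,y)$. The equations of motion give $\dot J=2\alpha zL\,(-y,x)$, and $J\cdot(-y,x)=p_zL$. Hence $I=|J|^2-2\alpha L^2z^2$ is conserved.

- **Case (iii): $\beta=0$.** The potential is central, and $I$ is the square of the total angular momentum.

Each $I$ is rotation invariant, so it commutes with $L$. On the meridian plane it is independent of $H_{2D}$, so $H$, $L$ and $I$ are independent.

### 3.2. The meridian plane

Assume from now on that $\beta(\beta+\alpha)(\beta-2\alpha)\ne0$.

**Lemma 8.** *Every meromorphic local integral of $H_{2D}$ is functionally dependent on $H_{2D}$.*

*Proof.* The quartic part $W=-\frac\alpha4(x^2+z^2)^2-\frac\beta2x^2z^2$ satisfies

$$
zW_x-xW_z=\beta\,xz(x-z)(x+z),
$$

so (R) holds. Separating axes must be a perpendicular pair of these four lines. The coordinate axes separate $W$ only if $\beta=-\alpha$, and the diagonals only if $\beta=2\alpha$. For $\mu\ne0$, the lemma is therefore a case of Theorem 2.

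For $\mu=0$ it reduces to the rational case by a standard argument. Give positions weight $1$ and momenta weight $2$. The lowest-weight part of a meromorphic integral $F$ is a rational integral, so by [9] it is dependent on $H_{2D}$. It is weighted homogeneous and $H_{2D}$ is irreducible, so it equals $cH_{2D}^j$.

Subtracting this term raises the weight of $F$ and does not change $dF\wedge dH_{2D}$. Repeating the step shows that this form vanishes. ∎

### 3.3. Proof of Theorem 1

**(b)** An integral $F$ commuting with $L$ is rotation invariant. It is determined by its restriction to $y=0$, which is a meromorphic function of $(x,z,p_x,p_z,k)$, where $k=xp_y$. This restriction is an integral of the reduced Hamiltonian

$$
H=H_{2D}+\frac{k^2}{2x^2}.
$$

Near a generic point of $k=0$, use $(x,z,p_x,H,k)$ as coordinates and expand

$$
F=\sum_{j\ge j_0}F_j(x,z,p_x,H)\,k^j .
$$

Differentiation in $k$ at fixed $H$ is the operator $\partial_k-kx^{-2}p_z^{-1}\partial_{p_z}$, whose coefficients are rational. So each $F_j$, regarded as a function on the planar phase space, extends to a meromorphic germ at the origin.

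The reduced vector field annihilates $H$ and $k$, and it equals the planar vector field at $k=0$. If some $F_j$ were not a function of $H$ alone, the first such coefficient would be a planar integral independent of $H_{2D}$. Lemma 8 excludes this. Hence $F$ depends only on $H$ and $L$.

**(a)** Expand an analytic integral in a Fourier series with respect to rotations about the $z$-axis. Each component is an analytic integral. By (b), it suffices to show that every component $G$ of nonzero weight vanishes.

Suppose that $G\ne0$. Dividing by a power of $L$, we may assume that $L$ does not divide $G$. The quadric $L=0$ is irreducible, and its real points are the union of the rotated meridian planes. Hence $G$ does not vanish identically on the meridian plane.

By Lemma 8, the restriction of $G$ to that plane is locally a function of $H_{2D}$ wherever $dH_{2D}\neq0$. But $G$ vanishes on $x=p_x=0$, because these points are fixed by rotations and $G$ has nonzero weight. Since $H_{2D}$ is not constant on that set, the restriction is zero. This is a contradiction. ∎

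## 4. Divergence of the formal third integral

Let $\mu<0$, so that the centre is a stable equilibrium, and let $H_0$ be the quadratic part of (1.1). A formal canonical transformation tangent to the identity takes $H$ to a series commuting with $H_0$. Writing $H_0$ back in the original variables gives the formal third integral $\Phi$ of [2].

**Corollary.** *If $\beta(\beta+\alpha)(\beta-2\alpha)\neq0$, then $\Phi$ has zero radius of convergence, and so does every such normalizing transformation.*

*Proof.* The series $H-\Phi$ begins with the average $\overline W$ of the quartic part of the potential along the flow of $H_0$.

On a level $\{H_0=h,\ L=0\}$, the equatorial and diagonal oscillations in a meridian plane lie in one connected regular piece. Since $\beta\ne0$, the function $\overline W$ takes different values on them. So $H_0$, $L$ and $\overline W$ are independent, and therefore so are $\Phi$, $L$ and $H$.

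By Theorem 1(a), $\Phi$ cannot converge. A convergent normalizing transformation would make it converge. ∎

## 5. Conclusion

The list $\beta=0$, $\beta=-\alpha$, $\beta=2\alpha$ of integrable cases of 3D-AGK is complete for all real parameters. It remains complete when the third integral is only required to be analytic in an arbitrarily small neighbourhood of the centre. In every other case with a stable harmonic centre, the third integral exists to all orders as a formal series and diverges. In the plane, Theorem 2 gives the corresponding classification for every quartic perturbation with four real invariant lines.

Quartic forms with fewer real invariant lines are not covered, since Lemma 3 uses all four lines to control the limits of resonant orbits. We also make no claim about the size of the chaotic regions observed numerically in [7].
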